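\documentclass[a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the uniform central limit theorems\\ for the Grenander estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of S\"ohl's uniform central limit theorems for the
Grenander estimator, both for functions whose variation is dominated by that of
the true density and for H\"older balls of order $s>1/2$. Everything follows
from one inequality for the expected gap between the empirical distribution
function and its least concave majorant. This inequality is obtained by
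comparing the majorant with a straight line and bounding the maximum of a random
walk with negative drift. The proof uses neither the likelihood nor a
convergence rate for the density estimator. It gives bounds in expectation for
every sample size and needs no lower bound on the density. For the first class
of functions the support may be unbounded.
\end{abstract}

\section{Introduction}

Under a shape constraint, maximum likelihood can produce a density estimator
without any smoothing parameter. The oldest example is the estimator $\hat p_n$
of a non-increasing density $p_0$ found by \citet{Grenander1956}. Its
distribution function $\hat F_n$ is the least concave majorant of the empirical
distribution function $F_n$. Although $\hat p_n$ converges in general only at
the rate $n^{-1/3}$, its linear functionals often behave like sample means.

\citet{Soehl2015} made this precise, uniformly over classes of functionals and
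without assuming that $p_0$ is continuous. His main theorem states that
\begin{equation}\label{eq:intro}
 \sup_{f}\Big|\int_0^\infty f(x)\hat p_n(x)\,dx-\frac1n\sum_{i=1}^n f(X_i)\Big|
 =O_P(n^{-2/3}),
\end{equation}
where $f$ ranges over uniformly bounded functions whose variation measure is at
most a fixed multiple of that of $p_0$. A uniform central limit theorem follows.
Under a curvature condition he obtained a second one for H\"older balls. His
proof develops the approach of \citet{Nickl2007} and
\citet[Chapter~7]{GineNickl2016}. It shows that the score at $\hat p_n$ is small
and then expands the likelihood. This requires upper and lower bounds for
$\hat p_n$, its rate of convergence in Hellinger distance, and a local maximal
inequality for empirical processes combined with entropy bounds.

We prove both theorems directly from the concave majorant. Integration by parts
reduces \eqref{eq:intro} to a weighted integral of the non-negative function
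$\hat F_n-F_n$. We bound the expectation of this function at each point and
integrate the bound over the levels of $p_0$. The proof of \eqref{eq:intro} uses
only the representation of uniform order statistics by exponential variables,
the maximal inequality for non-negative supermartingales, and Fubini's theorem.

The difference $\hat F_n-F_n$ has been studied since
\citet{KieferWolfowitz1976}, who bounded its supremum by $n^{-2/3}$ up to a
logarithmic factor when $p_0$ is smooth and strictly curved. Further results of
this type are due to \citet{BalabdaouiWellner2007}, \citet{DurotLopuhaae2014}
and \citet{Fang2019}. Pointwise and integrated limit laws were found by
\citet{Wang1994} and \citet{KulikovLopuhaae2008}. These results assume
differentiability of the density, so they do not give \eqref{eq:intro} in the
generality above.

\citet{Jankowski2014} treated individual linear functionals, using the
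Kiefer--Wolfowitz theorem on the curved parts of $p_0$. \citet{BeareFang2017}
obtained the weak limit of $\hat F_n$ for a general concave distribution
function by a directional delta method. \citet{MukherjeeSen2019} deduced limit
laws for linear and non-linear functionals without smoothness, positivity or
bounded support of $p_0$. The delta method works at the scale $n^{-1/2}$ and does
not provide the rate in \eqref{eq:intro}.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:discussion} compares them with the original ones and credits
the ideas we use. Section~\ref{sec:gap} contains the reduction to
$\hat F_n-F_n$, Section~\ref{sec:bound} the inequality for its expectation, and
Section~\ref{sec:proofs} the proofs of the theorems.

\section{Main results}\label{sec:results}

Throughout, $X_1,\dots,X_n$ are independent with law $P_0$, distribution function
$F_0$ and a bounded non-increasing density $p_0$ on $(0,\infty)$. We put
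\[
 M\equiv\|p_0\|_\infty,\qquad \alpha\equiv\sup\{x:p_0(x)>0\}\in(0,\infty].
\]
Let $P_n$ be the empirical measure and $F_n$ its distribution function. Let
$\hat F_n$ be the least concave majorant of $F_n$ on $[0,\infty)$. Its left
derivative is the Grenander estimator $\hat p_n$, and $\hat P_n$ denotes the
probability measure with density $\hat p_n$. Almost surely, $P_n$ and $\hat P_n$
are concentrated on $(0,\max_i X_i]\subset(0,\alpha)$, so test functions need
only be defined on $(0,\alpha)$.

We write $Qf\equiv\int f\,dQ$ and $x_+\equiv\max(x,0)$. Convergence in
distribution in the space $\ell^\infty(\mathcal F)$ of bounded real functions on
$\mathcal F$ is understood as in \citet{vanderVaartWellner1996}, and $\E$ is an
outer expectation where necessary. The $P_0$-Brownian bridge $G_{P_0}$ is the
tight centred Gaussian process with covariance $P_0(fg)-P_0f\,P_0g$.

For a function $f$ of bounded variation, $Df$ is its derivative in the sense of
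measures and $|Df|$ is the total variation measure of $Df$. For $B>0$ let
\[
 \mathcal B\equiv\big\{f:(0,\alpha)\to\mathbb R\text{ of bounded variation}:
 |Df|\le B\,|Dp_0|\text{ on }(0,\alpha)\big\}.
\]
The condition says that the Radon--Nikodym derivative $Df/Dp_0$ exists and is
bounded by $B$ in absolute value. Hence $\mathcal B$ contains, after restriction
to $(0,\alpha)$, the class in Theorem~1 of \citet{Soehl2015}, where
$\|f\|_\infty$ is bounded as well.

Since $P_nf$ depends on individual values of $f$, versions have to be fixed. We
take functions of bounded variation to be left-continuous. The values at the
jumps do not matter: members of $\mathcal B$ can jump only at the countably many
jumps of $p_0$, and almost surely no observation falls there.

\begin{theorem}\label{thm:bv}
For every bounded non-increasing density $p_0$ and every $n\ge1$,
\[
 \E\sup_{f\in\mathcal B}|(\hat P_n-P_n)f|\le 5BM\,n^{-2/3}.
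\]
In particular the supremum is $O_P(Bn^{-2/3})$, and
$\sqrt n(\hat P_n-P_0)\to^d G_{P_0}$ in $\ell^\infty(\mathcal B)$.
\end{theorem}

If $p_0$ jumps at $t$, the theorem applies to the indicator function of $(0,t]$
and gives the rate $n^{-2/3}$, as in Corollary~1 of \citet{Soehl2015}. The
pointwise inequality behind the theorem gives more.

\begin{corollary}\label{cor:jump}
If $t>0$ and $p_0(t-)>p_0(t+)$, then
\[
 \E|\hat F_n(t)-F_n(t)|\le\frac4n\,\frac{p_0(t-)+p_0(t+)}{p_0(t-)-p_0(t+)},
\]
and $\sqrt n(\hat F_n(t)-F_0(t))\to^d N\big(0,F_0(t)(1-F_0(t))\big)$.
\end{corollary}

The second theorem uses the curvature condition of \citet{Soehl2015}. With
$\lambda$ denoting Lebesgue measure, it reads
\begin{equation}\label{eq:curv}
 \alpha<\infty\quad\text{and}\quad
 \lambda\le\kappa\,|Dp_0|\ \text{ on }(0,\alpha)\quad\text{for some }\kappa<\infty.
\end{equation}

\begin{theorem}\label{thm:hoelder}
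Assume \eqref{eq:curv} and let $1/2<s\le1$. Let $\mathcal F$ be the class of
functions on $[0,\alpha]$ with $|f(x)|\le L$ and $|f(x)-f(y)|\le L|x-y|^s$ for
all $x,y$. There is a constant $C=C(s,\alpha,\kappa,M)$ such that for every
$n\ge1$
\[
 \E\sup_{f\in\mathcal F}|(\hat P_n-P_n)f|\le CL\,n^{-(1+s)/3}.
\]
In particular the supremum is $o_P(n^{-1/2})$, and
$\sqrt n(\hat P_n-P_0)\to^d G_{P_0}$ in $\ell^\infty(\mathcal F)$.
\end{theorem}

The restriction to $[0,\alpha]$ of a ball in $C^r([0,\infty))$ lies in such a
class with $s=\min(r,1)$. The theorem therefore covers H\"older balls of every
order $r>1/2$.

\section{Discussion and applications}\label{sec:discussion}

Theorems~\ref{thm:bv} and~\ref{thm:hoelder} contain Theorems~1 and~2 of
\citet{Soehl2015}, where $p_0$ is also assumed to have bounded support and to be
bounded away from zero on it. Theorem~\ref{thm:bv} needs neither assumption, and
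its constant depends on $p_0$ only through $M$. It applies, for example, to the
exponential and half-normal densities. Theorem~\ref{thm:hoelder} allows $p_0$ to
tend to zero at $\alpha$, as the triangular density does.

The class $\mathcal B$ contains $\varphi\circ p_0$ for every $B$-Lipschitz
function $\varphi$. Under \eqref{eq:curv} it also contains every
$(B/\kappa)$-Lipschitz function. Theorem~\ref{thm:bv} then shows that the
Wasserstein distance $W_1$ between $\hat P_n$ and $P_n$ has expectation at most
$5\kappa Mn^{-2/3}$. The order $n^{-2/3}$ agrees with the limit theorems of
\citet{KulikovLopuhaae2008} for smooth strictly decreasing densities.

Several ingredients of the proof are familiar. Integration by parts is used for
functionals of the Grenander estimator by \citet{Jankowski2014} and
\citet{MukherjeeSen2019}, and the former notes that $(\hat P_n-P_n)f$ has a fixed
sign for monotone $f$. Working with $F_n(y)-ay$ level by level is the idea of the
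inverse process of \citet{Groeneboom1985}. Crossings of straight lines by the
uniform empirical distribution function are a classical subject, see
\citet{Pyke1959} and \citet{ShorackWellner1986}, and we claim no novelty for
Lemma~\ref{lem:line}. Its proof uses the martingale bound of \citet{Kingman1964}
for the maximum of a random walk. In the proof of Theorem~\ref{thm:hoelder} we
keep the three-term decomposition of \citet{Soehl2015}, with dyadic averages in
place of smooth wavelets. A telescoping sum, as in the analysis of histograms by
\citet{Birge1987}, replaces the $L^2$-rate of $\hat p_n$.

The simplification comes from Proposition~\ref{prop:gap}. It bounds the expected
gap by a term that does not depend on $p_0$ plus a deterministic integral. That
integral can be averaged exactly over the levels of $p_0$, however irregular
$p_0$ may be.

\section{Reduction to the gap between the distribution functions}\label{sec:gap}

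Define the gap
\[
 \Delta_n\equiv\hat F_n-F_n\ge0.
\]
A left-continuous function of bounded variation on $(0,\alpha)$ satisfies
$f(x)=f(0+)+Df((0,x))$. By Fubini's theorem, two probability measures $Q,Q'$ on
$(0,\alpha)$ with distribution functions $F,F'$ therefore satisfy
\begin{equation}\label{eq:parts}
 (Q-Q')f=-\int_{(0,\alpha)}(F-F')(t)\,Df(dt).
\end{equation}
For $0<a<M$ let $t_a\equiv\sup\{x:p_0(x)>a\}$ be the point at which $p_0$ crosses
the level $a$. Then $0<t_a<\infty$ and $p_0(t_a+)\le a\le p_0(t_a-)$.

\begin{lemma}\label{lem:reduce}
Almost surely,
\[
 \sup_{f\in\mathcal B}|(\hat P_n-P_n)f|\le B\int_0^M\Delta_n(t_a)\,da.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:parts} and $\Delta_n\ge0$, the left-hand side is at most
$B\int_{(0,\infty)}\Delta_n\,d|Dp_0|$. For $x>0$ we have $t_a>x$ if and only if
$a<p_0(x+)$, and $p_0(x+)=|Dp_0|((x,\infty))$. Hence $|Dp_0|$ on $(0,\infty)$ is
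the image of Lebesgue measure on $(0,M)$ under $a\mapsto t_a$.
\end{proof}

\section{Bounding the gap in expectation}\label{sec:bound}

We use two standard facts.
\begin{itemize}
\item[(a)] Let $\Gamma_0=0$ and let $\Gamma_1,\dots,\Gamma_{n+1}$ be the partial
sums of independent standard exponential variables. Put
$U_k\equiv\Gamma_k/\Gamma_{n+1}$. Then $U=(U_1,\dots,U_n)$ is distributed as the
order statistics of $n$ independent uniform variables on $[0,1]$, and $U$ is
independent of $\Gamma_{n+1}$ \citep[Chapter~8]{ShorackWellner1986}.
\item[(b)] A non-negative supermartingale $(Z_k)$ with $Z_0=1$ satisfies
$\Pr(\sup_k Z_k\ge z)\le1/z$ for all $z>0$ \citep{Ville1939}.
\end{itemize}

\begin{lemma}\label{lem:line}
Let $\mathcal A$ be a countable family of Borel sets, totally ordered by
inclusion, and let $|\theta|\le1$. Then
\[
 \E\sup_{A\in\mathcal A}\Big(\theta\big[P_n(A)-(1+\theta)P_0(A)\big]\Big)_+\le\frac2n.
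\]
\end{lemma}

\begin{proof}
Let $H_n$ be the empirical distribution function of $U_1,\dots,U_n$ from (a).
Since the sets are nested, the processes $P_n(A)$ and $H_n(P_0(A))$,
$A\in\mathcal A$, have the same multinomial increments and thus the same law. It
therefore suffices to bound the expectation of
\[
 R\equiv\sup_{0\le u\le1}\theta\big[H_n(u)-(1+\theta)u\big]\ge0.
\]

Consider the random walk $Y_k\equiv\theta[k-(1+\theta)\Gamma_k]$, $0\le k\le n+1$.
As $e^\theta\le1+\theta+\theta^2$ for $|\theta|\le1$, we have
\[
 \E e^{Y_1}=\frac{e^\theta}{1+\theta+\theta^2}\le1.
\]
So $e^{Y_k}$ is a supermartingale, and (b) gives
$\Pr(\max_kY_k\ge x)\le e^{-x}$. Hence $\E\max_kY_k\le1$.

Given $u\in[0,1]$, let $j=nH_n(u)$. Then $U_j\le u\le U_{j+1}$ and
$j\le(n+1)H_n(u)\le j+1$. Take $k=j$ if $\theta\ge0$ and $k=j+1$ otherwise, so
that $\theta u\ge\theta U_k$. Since $1+\theta\ge0$, and
$\E[\Gamma_k\mid U]=(n+1)U_k$ by (a),
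\[
 (n+1)\,\theta\big[H_n(u)-(1+\theta)u\big]
 \le1+\theta\big[k-(1+\theta)(n+1)U_k\big]
 \le1+\E\big[\max_iY_i\,\big|\,U\big].
\]
The right-hand side does not depend on $u$, so $\E R\le2/(n+1)$.
\end{proof}

The next proposition is the inequality on which all our results rest.

\begin{proposition}\label{prop:gap}
Let $t>0$, $p_0(t+)\le a\le p_0(t-)$ and $0<\eps\le1$. Then
\begin{equation}\label{eq:gap}
 \E\Delta_n(t)\le\frac4{n\eps}+\int_0^\infty\big(\eps p_0(x)-|p_0(x)-a|\big)_+\,dx.
\end{equation}
\end{proposition}

\begin{proof}
The line $x\mapsto ax+\sup_{y\ge0}(F_n(y)-ay)$ lies above $F_n$, and hence above
$\hat F_n$. Evaluating it at $t$ gives
\begin{equation}\label{eq:support}
 \Delta_n(t)\le\sup_{y\ge0}\big\{F_n(y)-F_n(t)-a(y-t)\big\}.
\end{equation}
By right-continuity we may restrict $y$ to the rationals. Let $A$ be the interval
$(t,y]$ if $y\ge t$ and the interval $(y,t]$ if $y<t$. On $A$ we have $p_0\le a$
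in the first case and $p_0\ge a$ in the second, except possibly at $t$. The
expression in braces therefore equals
\begin{align*}
 &\big[P_n(A)-(1+\eps)P_0(A)\big]+\int_A\big(\eps p_0-|p_0-a|\big)&&\text{if }y\ge t,\\
 &\big[(1-\eps)P_0(A)-P_n(A)\big]+\int_A\big(\eps p_0-|p_0-a|\big)&&\text{if }y<t.
\end{align*}
In both lines the integral is at most the integral in \eqref{eq:gap}. In each
line the intervals $A$ are nested. By Lemma~\ref{lem:line} with $\theta=\eps$ and
$\theta=-\eps$, respectively, the supremum of the positive part of each square
bracket has expectation at most $2/(n\eps)$. Adding these two bounds proves
\eqref{eq:gap}.
\end{proof}

\section{Putting the bounds together}\label{sec:proofs}

To pass from the bounds on $\hat P_n-P_n$ to the limit theorems we need two
classical results on the empirical measure itself.
\begin{itemize}
\item[(c)] Donsker's theorem: $\sqrt n(F_n-F_0)$ converges in distribution to a
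tight limit in the space of bounded c\`adl\`ag functions with the supremum norm.
\item[(d)] For $\alpha<\infty$ and $s>1/2$, the class $\mathcal F$ of
Theorem~\ref{thm:hoelder} satisfies $\sqrt n(P_n-P_0)\to^dG_{P_0}$ in
$\ell^\infty(\mathcal F)$ \citep[Corollary~2.7.2 and
Theorem~2.5.6]{vanderVaartWellner1996}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Apply Proposition~\ref{prop:gap} at $t=t_a$ and integrate over $0<a<M$. For
$p\ge0$ the graph of $a\mapsto(\eps p-|p-a|)_+$ is a triangle of area
$\eps^2p^2$. By Fubini's theorem and $\int p_0^2\le M$,
\[
 \E\int_0^M\Delta_n(t_a)\,da\le\frac{4M}{n\eps}+\eps^2\int_0^\infty p_0(x)^2\,dx
 \le M\Big(\frac4{n\eps}+\eps^2\Big).
\]
The choice $\eps=n^{-1/3}$ and Lemma~\ref{lem:reduce} give the stated inequality.

By \eqref{eq:parts}, $\sqrt n(P_n-P_0)$ is the image of $\sqrt n(F_n-F_0)$ under
the linear map $z\mapsto(-\int z\,dDf)_{f\in\mathcal B}$ into
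$\ell^\infty(\mathcal B)$. This map has norm at most $BM$. By (c) and the
continuous mapping theorem, $\sqrt n(P_n-P_0)$ has a tight limit in
$\ell^\infty(\mathcal B)$, which the multivariate central limit theorem
identifies as $G_{P_0}$. The inequality just proved shows that
$\sqrt n(\hat P_n-P_0)$ has the same limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Take
\[
 \eps=\frac{p_0(t-)-p_0(t+)}{p_0(t-)+p_0(t+)},\qquad
 a=(1-\eps)p_0(t-)=(1+\eps)p_0(t+).
\]
Then $|p_0(x)-a|\ge\eps p_0(x)$ for all $x\ne t$, so the integral in
\eqref{eq:gap} vanishes. This proves the inequality, and the limit follows from
the central limit theorem for $F_n(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoelder}]
By scaling we may take $L=1$. We write $\lesssim$ for an inequality up to a
factor depending only on $s,\alpha,\kappa,M$.

Let $0<t<\alpha$ and $a=p_0(t)$. Condition \eqref{eq:curv} gives
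$|p_0(x)-a|\ge|x-t|/\kappa$ for $0<x<\alpha$. The integral in \eqref{eq:gap} is
therefore at most $\int_{\mathbb R}(\eps M-|x-t|/\kappa)_+\,dx=\kappa M^2\eps^2$.
Taking $\eps=n^{-1/3}$ and noting that $\Delta_n(\alpha)=0$, we obtain
\begin{equation}\label{eq:pointwise}
 \E\Delta_n(t)\le(4+\kappa M^2)\,n^{-2/3},\qquad 0<t\le\alpha.
\end{equation}

For $l\ge0$ divide $(0,\alpha]$ into $2^l$ left-open cells of equal length. Let
$f_l$ be the step function whose value on each cell is the average of $f$ over
that cell. For $f\in\mathcal F$, the quantities $\|f-f_l\|_\infty$,
$\|f_{l+1}-f_l\|_\infty$ and the sizes of the jumps of $f_l$ in $(0,\alpha)$ are
all at most $(\alpha2^{-l})^s$. Choose $j$ with $n^{1/3}\le2^j<2n^{1/3}$, put
$h=\alpha2^{-j}$, and write
\begin{equation}\label{eq:decomp}
 (\hat P_n-P_n)f=(\hat P_n-P_n)f_j+(\hat P_n-P_0)(f-f_j)-(P_n-P_0)(f-f_j).
\end{equation}

For the first term, \eqref{eq:parts} and \eqref{eq:pointwise} give
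\[
 \E\sup_{f\in\mathcal F}|(\hat P_n-P_n)f_j|
 \le h^s\sum_{k=1}^{2^j-1}\E\Delta_n(kh)\lesssim h^{s-1}n^{-2/3}.
\]

For the second term, let $Q$ be $\hat P_n$ or $P_0$, let $q$ be its
non-increasing density, and put $I_k=((k-1)h,kh]$. For $1\le k\le2^j$ the
function $f-f_j$ has integral zero over $I_k$. Moreover $q\ge q(kh)$ on $I_k$ and
$q\le q(kh)$ on $I_{k+1}$. Hence
\[
 \Big|\int_{I_k}(f-f_j)\,q\Big|=\Big|\int_{I_k}(f-f_j)\big(q-q(kh)\big)\Big|
 \le h^s\big(Q(I_k)-hq(kh)\big)\le h^s\big(Q(I_k)-Q(I_{k+1})\big).
\]
Summing over $k$ gives $|Q(f-f_j)|\le h^sQ(I_1)$. Since
$\E\hat F_n(h)=F_0(h)+\E\Delta_n(h)$ and $F_0(h)\le Mh$, it follows from
\eqref{eq:pointwise} that
\[
 \E\sup_{f\in\mathcal F}|(\hat P_n-P_0)(f-f_j)|
 \le h^s\big(\E\hat F_n(h)+F_0(h)\big)\lesssim h^s(h+n^{-2/3}).
\]

For the third term we use the uniformly convergent series
$f-f_j=\sum_{l\ge j}(f_{l+1}-f_l)$. Its $l$-th summand is constant on each of the
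$2^{l+1}$ cells $I$ of level $l+1$. By the Cauchy--Schwarz inequality,
\[
 \sum_I\E|(P_n-P_0)(I)|\le\sum_I\sqrt{P_0(I)/n}\le\sqrt{2^{l+1}/n}.
\]
As $s>1/2$, we conclude that
\[
 \E\sup_{f\in\mathcal F}|(P_n-P_0)(f-f_j)|
 \le\sum_{l\ge j}(\alpha2^{-l})^s\sqrt{2^{l+1}/n}\lesssim h^{s-1/2}n^{-1/2}.
\]

Since $h$ is of order $n^{-1/3}$, each of the three bounds is
$\lesssim n^{-(1+s)/3}$, and \eqref{eq:decomp} gives the stated inequality.
Finally, $(1+s)/3>1/2$, so the limit theorem follows from (d).
\end{proof}

\end{document}
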